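# Rabinowitz Floer homology of negative line bundles without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Rabinowitz Floer homology of every circle subbundle of every semipositive negative line bundle, over ℤ and over any field. Over a field, it is the summand of quantum cohomology on which the Euler class has eigenvalues of valuation τ, where τ is the area of the fibre disc. This turns the vanishing theorem of Albers and Kang into a necessary and sufficient criterion and removes its monotonicity hypothesis. The formula extends to regular levels of Hamiltonian circle actions on closed weak⁺ manifolds. As an application we disprove a conjecture of Venkatesh on leafwise intersections.

## 1. Introduction

Let $(M^{2m},\omega)$, $m\ge1$, be a closed connected integral symplectic manifold. Let $\wp:E\to M$ be a Hermitian line bundle with $c_1(E)=-[\omega]$, and let $\alpha$ be a connection form with $d\alpha=\wp^*\omega$. Put
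$$\mu=\pi|\cdot|^2,\qquad \Omega=\wp^*\omega+d(\mu\alpha),\qquad \Sigma_\tau=\mu^{-1}(\tau).$$
The symbol $c_1$ alone denotes the first Chern class of the total space.

A symplectic $2n$-manifold is *semipositive* if no $A\in\pi_2$ of positive area has $3-n\le c_1(A)<0$. It is *weak⁺* if the same holds with $2-n$ in place of $3-n$. We say that $E$ is of *Fano type* if $M$ is Kähler, $E$ is holomorphic with Chern connection $\alpha$, and $c_1(TM)-[\omega]$ is a Kähler class.

### Previous results

Albers and Kang [AK17] defined $\mathrm{RFH}(\Sigma_\tau,E)$ for semipositive $E$, using the Rabinowitz action functional. They proved that it vanishes if $\omega|_{\pi_2}=0$. They also proved vanishing if $c_1(TM)=c\,\omega$ on $\pi_2$, provided that $c$ is sufficiently negative, or $c\geq1$ and $(c-1)\tau<1$.

In [AK23] they computed the homology for all $\tau$, also over ℤ, still for aspherical $M$ or $c_1(TM)=c\,\omega$. Over a field it can then be nonzero only at $\tau=1/(c-1)$. Their setting includes some non-semipositive $E$, where the homology vanishes.

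For weak⁺ $E$, Ritter [R14] showed that symplectic cohomology is the localisation of $QH^*(E)$ at $c_1(E)$. Venkatesh [V1] discovered that the reduced symplectic cohomology of disc bundles detects the valuations of the eigenvalues of $c_1(E)$. For toric weak⁺ bundles she also computed an invariant of $\Sigma_\tau$ defined as a mapping cone. Whether it agrees with the homology of the Rabinowitz functional is asked in [AK23, Remark 1.8(b)]. Recently, Jo and Kang [JK] computed the relative symplectic cohomology of circle bundles around divisors in closed monotone manifolds.

### New results

Let $R$ be ℤ or a field, and let $\Gamma=\pi_2/(\ker\Omega\cap\ker c_1)$. Let $\Lambda$ be the graded Novikov ring of series $\sum_{A\in\Gamma} n_AT^A$ over $R$, with $\deg T^A=2c_1(A)$. We give $\Lambda$ and $QH=H^*(E;R)\otimes\Lambda$ the norm
$$\Big|\sum a_AT^A\Big|=\max\{e^{-\Omega(A)}:a_A\ne0\}.$$
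All completions are taken degreewise, and we suppress an overall regrading of RFH.

Let $r=\wp^*c_1(E)\in QH$. For a normed graded module $V$, put
$$V\langle z^{\pm1}\rangle_\tau=\Big\{\sum_{k\in\mathbb Z}v_kz^k:\ |v_k|e^{\tau k}\to0\text{ as }|k|\to\infty\Big\},\qquad \deg z=-\deg r .$$

If $R$ is a field, specialise $T^A\mapsto T^{\Omega(A)}$. The *slopes* are the $T$-adic valuations of the nonzero eigenvalues of quantum multiplication by $r$. Let $QH^{(\sigma)}$ be the summand of $QH$ belonging to the eigenvalues of valuation $\sigma$ (Lemma 8).

**Theorem A.** *Let $E$ be semipositive or of Fano type. For every $\tau>0$,*
$$\mathrm{RFH}(\Sigma_\tau,E;R)\cong QH\langle z^{\pm1}\rangle_\tau/(1-zr).$$
*If $R$ is a field, this is $QH^{(\tau)}$, whose rank over $\Lambda$ is the number of eigenvalues of valuation $\tau$. In particular, it vanishes if and only if $\tau$ is not a slope.*

**Theorem B.** *Let $(X,\Omega)$ be closed, connected and weak⁺, with a Hamiltonian circle action whose moment map satisfies $\min\mu=0$. Let $r\in QH^*(X)$ be its Seidel element, normalised as in §4. Then the conclusions of Theorem A hold for $\Sigma_\tau=\mu^{-1}(\tau)$, for every regular value $\tau>0$.*

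The hypersurfaces in Theorem B need not be of contact type.

**Corollary C.** *Let $E$ be as in Theorem A.*

1. *Over a field, $\mathrm{RFH}(\Sigma_\tau,E)\neq0$ for at most $\dim H^*(M;R)$ values of $\tau$, all rational. Moreover $SH^*(E)\cong\bigoplus_{\tau>0}\mathrm{RFH}(\Sigma_\tau,E)$.*
2. *$\mathrm{RFH}(\Sigma_\tau,E)=0$ for $\tau<1/m$. This bound is sharp.*
3. *Let $j$ be a compatible almost complex structure on $M$ (the given one in the Fano type case). If $c_1(TM)\le c\,\omega$ on all $j$-holomorphic spheres, then $\mathrm{RFH}(\Sigma_\tau,E)=0$ whenever $(c-1)\tau<1$.*

Part 3 alone contains the vanishing theorem of [AK17]. Theorem A applies to every four-dimensional base, since six-manifolds are semipositive. In §6 we give a bundle with two nonvanishing radii, one of which depends on the characteristic.

**Corollary D.** *In Theorem A or B, suppose $\mathrm{RFH}(\Sigma_\tau)\ne0$ for some $R$. Then every compactly supported Hamiltonian diffeomorphism maps some point of $\Sigma_\tau$ into its own circle orbit. For $\mathcal O(-3)\to\mathbb{CP}^3$ this holds for every $\tau\ge3$.*

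Venkatesh [V2] found such leafwise intersections at the critical radius of a monotone bundle with $SH^*\neq0$, and at an unspecified radius in the weak⁺ case. In the introduction of [V2] she conjectured that, in the monotone case, they can be removed at every other radius. The last sentence of Corollary D disproves this.

### Conventions and inputs

In these statements $J$ is generic and time-independent, as in [HS]. For Fano type it is close to the complex structure. The paper [AK17] uses time-dependent $J$. We show that this gives the same groups when $E$ is weak⁺, which covers all cases of [AK17, Theorem 1.2]. The only other semipositive bundles have minimal Chern number $m-1$. For them we prove the vanishing statements over fields for time-dependent $J$ too, but the full formula only for time-independent $J$.

We use the standard Fredholm, gluing, orientation and compactness theory for Floer trajectories confined to a compact set. For equations with a finite-dimensional parameter, including unique continuation, see [BO, CF]. The results of [HS, PSS, Se] that we need are stated where they are used.

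The proof deforms the Rabinowitz functional until its complex is a two-sided mapping telescope. For telescopes see [AS], and for related limits of Lagrange multiplier flows see [SX]. We then identify the maps in the telescope by multiplying with the Thom class. This replaces Ritter's use of the Seidel representation, which needs the weak⁺ condition.

## 2. A flexible class of functionals

Let $X$ be $E$ or a manifold as in Theorem B. Write $\varphi_t$, $t\in S^1=\mathbb R/\mathbb Z$, for the flow of $\mu$, with the convention $\Omega(X_H,\cdot)=-dH$. Fix an invariant metric. On $E$ we take the standard metric on the fibres and $(1+\mu)g_M$ on the horizontal spaces.

### 2.1. The data

All almost complex structures are $\Omega$-tame. On $E$, they have the split form $i\oplus j$ outside a compact set, with $j$ compatible with $\omega$. There $\log|u|$ is subharmonic along holomorphic curves, by (3) below. Hence all nonconstant holomorphic spheres lie in a compact set.

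A loop $J=(J_t)$, possibly constant, is *good* if:

- the moduli spaces of pairs ($t$, simple $J_t$-sphere) are regular;
- no $J_t$-sphere has negative Chern number.

In the semipositive case, generic loops and generic constant loops are good by the dimension formula. So are the loops used in [AK17].

For Fano type, choose a Kähler form $\omega'$ in the class $c_1(TM)-[\omega]$. Then $\wp^*\omega'+d(\mu\alpha)$ is a Kähler form representing $c_1$. It tames all small compactly supported perturbations of the complex structure, so a generic such perturbation is good.

Fix a good $J$ and $\tau>0$. Choose $\ell>0$ so that every loop in $M$ of length at most $2\ell$ has holonomy $e^{2\pi i\beta}$ with $|\beta|\le1/16$. Call $H:S^1\times X\times\mathbb R\to\mathbb R$ *admissible* if
$$H(t,x,\eta)=\rho(\eta)\mu(x)-\tau\eta+(1+\mu(x))f(\wp x)+K(t,x,\eta),\tag{1}$$
where:

- $\rho'\ge0$, $\rho(\eta+1)=\rho(\eta)+1$, and $\rho(\eta)=\eta$ for $|\eta|\le1/4$;
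- $f:M\to\mathbb R$ satisfies $|f|\le1/8$ and $|X_f|\le\ell$ (this term is absent for closed $X$);
- $K$, $d_xK$ and $\partial_\eta K$ are bounded, and $K$ depends only on $\eta$ outside a compact subset of $X$.

These conditions are convex. On capped contractible loops set
$$\mathcal A_H([x,\bar x],\eta)=\int\bar x^*\Omega-\int_0^1H(t,x,\eta)\,dt.$$
The functional of [AK17] has $\rho=\mathrm{id}$ and $K=0$. The Floer equation for $w=(u,\eta)$ is
$$\partial_su+J_t(\partial_tu-X_H)=0,\qquad \eta'=-\int_0^1\partial_\eta H(t,u,\eta)\,dt.\tag{2}$$

Define the size $\nu\ge0$ of the gradient by
$$\nu(x,\eta)^2=\int_0^1|\dot x-X_H|^2dt+\Big(\int_0^1\partial_\eta H\,dt\Big)^2.$$
The energy
$$\mathcal E(w)=\iint\Omega(\partial_su,J_t\partial_su)\,dt\,ds+\int\eta'^2ds$$
is uniformly comparable to $\int\nu(w(s))^2ds$.

### 2.2. A priori estimates

**Lemma 1.** *For all $(x,\eta)$ we have $\max_t\mu(x(t))\le C(1+\nu(x,\eta)^2)$. The constant depends on $H$ only through the bounds on $d_xK$ and $\partial_\eta K$.*

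*Proof.* Only $X=E$ needs proof. The Hamiltonian vector field of $(1+\mu)f\circ\wp$ is $fX_\mu$ plus the horizontal lift of $X_f$. Put
$$q=\wp x,\qquad \kappa=\nu+\sup|X_K|,\qquad Y=\nabla_tx-2\pi i\big(\rho(\eta)+f(q)\big)x .$$
Splitting into vertical and horizontal parts gives
$$\int|Y|^2\le\kappa^2,\qquad\int(1+\mu)|\dot q-X_f|^2\le\kappa^2.$$
Since $\big|\frac d{dt}|x|\big|\le|Y|$, we have $\max|x|-\min|x|\le\kappa$. It therefore suffices to bound $\mu_0=\min_t\mu(x(t))$.

If $\eta\in[-\frac14,\frac14]+\mathbb Z$, then $\rho'(\eta)=1$. Hence $\mu_0\le\nu+\tau+\sup|\partial_\eta K|$.

Otherwise $\rho(\eta)$ has distance at least $1/4$ from ℤ. If $\ell^2(1+\mu_0)\le\kappa^2$ we are done. If not, $q$ has length at most $2\ell$. The monodromy of $\nabla_t-2\pi i(\rho+f)$ along $q$ is then $e^{2\pi i\beta}$ with $\operatorname{dist}(\beta,\mathbb Z)\ge1/16$. Variation of constants gives
$$|1-e^{2\pi i\beta}|\,|x(0)|\le\int|Y|\le\kappa. \qquad ∎$$

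We say that $H$ *has a gap* if there are $\delta>0$ and an interval $I$ of positive length such that $\nu(x,\eta)\ge\delta$ whenever $\eta\in I+\mathbb Z$. This property survives uniformly $C^1$-small perturbations.

**Lemma 2.** *Suppose $\rho=\mathrm{id}$ and $K(t,\varphi_tx,\eta+1)=K(t,x,\eta)$. If no critical point has $\eta$ in a compact interval $I$ of positive length, then $H$ has a gap.*

*Proof.* The map $(x(t),\eta)\mapsto(\varphi_tx(t),\eta+1)$ preserves $\nu$. So if there is no gap, there is a sequence with $\eta\in I$ and $\nu\to0$. By Lemma 1 its loops lie in a compact set, and hence are bounded in $W^{1,2}$. A subsequence converges uniformly to a critical point with $\eta\in I$, a contradiction. ∎

This applies to $\eta(\mu-\tau)$, with $I$ avoiding the periods of the orbits in $\Sigma_\tau$. It also applies to the functional of [AK17], whose critical points satisfy $\eta+f(q)\in\mathbb Z$.

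Now let $H^0,H^1$ be admissible with gaps. A *slow homotopy* is a family
$$H_s=(1-\chi(s))H^0+\chi(s)H^1+h_s$$
with the following properties.

- The function $\chi:\mathbb R\to[0,1]$ satisfies $|\chi'|\le\varepsilon_0$ and $\int|\chi'|\le2$. It takes only the values $0,1$ outside two intervals of length $2/\varepsilon_0$.
- The perturbation $h_s(t,x,\eta)$ is uniformly $C^1$-small and supported over a fixed compact subset of $X$. It decays exponentially in $s$, and $\int\sup|\partial_sh_s|\,ds\le1$.

Constant homotopies are included.

**Lemma 3.** *For small $\varepsilon_0$ there is a constant $C$ such that every finite energy solution $w$ of (2), for any slow homotopy, with limits $w_\pm$ at $\pm\infty$, satisfies:*

*(a) $\mathcal E(w)\le2\big(\mathcal A(w_+)-\mathcal A(w_-)+C\big)$;*

*(b) $\sup_s|\eta(s)-\eta_+|$ and $\sup\mu(u)$ are bounded in terms of $\mathcal E(w)$.*

*Proof.* (a) We have $|H^1-H^0|\le C(1+\mu)$, because $\rho^1-\rho^0$ is periodic. By Lemma 1,
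$$\mathcal E=\mathcal A(w_+)-\mathcal A(w_-)+\iint\partial_sH_s\le\mathcal A(w_+)-\mathcal A(w_-)+1+C\int|\chi'|(1+\nu^2)\,ds.$$
For small $\varepsilon_0$ the last term is at most $2C+\mathcal E/2$.

(b) On the two exceptional intervals, Cauchy–Schwarz bounds the variation of $\eta$. Elsewhere $H_s$ has a gap. Since $|\eta'|\le\nu$, each crossing of a translate of $I$ contributes at least $\delta|I|$ to $\int\nu^2ds$. This bounds the number of crossings, and hence $|\eta-\eta_+|$.

To bound $\mu(u)$ on $E$ we use a Laplace inequality, following Frauenfelder [Fr]. Where $\mu(u)$ is large, $q=\wp u$ solves Floer's equation for $f_s$, and $\psi=\log|u|$ satisfies
$$\partial_s\psi=2\pi\big(\alpha(\partial_tu)-\rho_s(\eta)-f_s(q)\big),\qquad\partial_t\psi=-2\pi\alpha(\partial_su).$$
Using $d\alpha=\wp^*\omega$, we obtain
$$\tfrac1{2\pi}\Delta\psi=\omega(\partial_sq,j_t\partial_sq)-\rho_s'(\eta)\eta'-(\partial_s\rho_s)(\eta)-(\partial_sf_s)(q).\tag{3}$$
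Since $\rho_s'\mu\ge0$, equation (2) gives $\eta'\le C$. Thus $\Delta\psi\ge-C_1$.

Every $s$-interval of length $L=1+\int\nu^2ds$ contains a point where $\nu\le1$. At such a point Lemma 1 bounds $\mu(u(s,\cdot))$. So $\mathbb R$ is covered by intervals $[a,b]$ of length at most $2L$, with this bound at both ends. Apply the maximum principle to $\psi+C_1(s-a)^2/2$ on the part of $[a,b]\times S^1$ where $\mu(u)$ is large. ∎

The bound on $\eta$ does not need $\wp$ to be holomorphic. This removes the restriction to upper triangular $J$ discussed at the end of [AK17, §2].

### 2.3. Transversality and invariance

We exclude bubbling in moduli spaces of dimension at most one by the argument of Hofer and Salamon [HS]. There are no spheres with $c_1<0$. Spheres with $c_1=0$ sweep out codimension four in $S^1\times X$, so these moduli spaces generically miss them. A bubble with $c_1>0$ lowers the index by at least two. This leaves only a sphere with $c_1=1$ attached to a constant trajectory, and generic critical loops miss such spheres.

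Call an admissible $H$ *regular* if it has a gap, $\mathcal A_H$ is Morse, all trajectories are transversely cut out, and these genericity conditions hold. We keep $J$ fixed and perturb only $H$.

**Lemma 4.** *For generic uniformly $C^2$-small $K$ supported in $\{\mu\le\tau+1\}$, the function $H=\eta(\mu-\tau)+K$ is regular.*

*Proof.* We adapt [FHS, BO]. Lemma 2 gives the gap. Its proof also shows that the critical loops lie near $\Sigma_\tau$, where $X_{\partial_\eta H}\ne0$. Since $dK$ can be varied freely in the $(x,\eta)$-directions along a loop, the critical points are generically nondegenerate and miss the spheres with $c_1\le1$.

Next we perturb by functions $h$ vanishing to second order along the critical loops. Let $w$ be a nonconstant trajectory, and put $\Phi(s,t)=(t,u(s,t),\eta(s))$. Call $p$ *injective* if $d\Phi(p)$ is injective, $\Phi^{-1}(\Phi(p))=\{p\}$, and $\Phi(p)$ lies on no critical loop. Such points form an open set.

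They are dense in $\{\partial_su\ne0\}$. Otherwise some disc $U$ in this set is embedded by $\Phi$ and satisfies $\Phi(U)\subset\Phi(U^c)$. By the theorems of Sard and Baire, on a smaller disc we have $\Phi(s,t)=\Phi(\sigma(s,t),t)$ for a smooth function $\sigma\ne s$. Comparing (2) at the two points gives
$$(\partial_s\sigma-1)v+(\partial_t\sigma)J_tv=0,\qquad v=\partial_su(\sigma,t)\ne0.$$
So $\sigma-s$ is constant. By unique continuation $w$ is periodic in $s$, which contradicts $0<\mathcal E(w)<\infty$.

Choose a half-cylinder $Z=(s_1,\infty)\times S^1$ that $u$ maps near $\Sigma_\tau$, and put $O=Z\cap\{\partial_su\neq0\}$. The set $O$ meets every strip $I\times S^1\subset Z$. Indeed, if $\partial_su=0$ on a strip, then differentiating (2) gives $\eta'X_{\partial_\eta H}=0$, so $w$ is constant.

Let $\zeta=(\xi,y)$ annihilate the image of the universal linearisation, for the pairing
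$$\langle(\xi_1,y_1),(\xi,y)\rangle=\int_0^1\Omega(\xi,J_t\xi_1)\,dt+y_1y$$
integrated over $s$. Testing on variations $\beta(s)\partial_sw$ shows that $\langle\partial_sw,\zeta\rangle$ is constant in $s$, hence zero. Testing on $h$ gives $\iint dh(\zeta)=0$. At injective points of $Z$ this forces
$$\zeta=\lambda\,\partial_sw,\qquad \partial_s\lambda=0,$$
for a function $\lambda(s,t)$. By density the same holds on $O$. There are two cases.

- Suppose $\eta'\ne0$ on some strip in $Z$. There $\lambda=y/\eta'$ is independent of $t$. So $0=\langle\partial_sw,\zeta\rangle=\lambda\langle\partial_sw,\partial_sw\rangle$, and $\lambda=0$.
- Suppose $\eta$ is constant on $Z$. Then $\partial_su$ has isolated zeros, so $O$ contains a strip. There $y=0$ and $\lambda=\lambda(t)$. Since $\langle\partial_sw,\zeta\rangle=0$, the function $\lambda$ has a zero. Thus $\xi$ solves a linear Cauchy–Riemann equation and vanishes on a segment, so it vanishes on the strip.

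In both cases $\zeta$ vanishes on an open set, and hence everywhere.

The same argument applies if $\zeta$ is allowed a simple pole at a point $(s_0,t_0)$, with $s_1>s_0$. Then $\zeta$ vanishes for $s>s_0$, so its residue is zero. Hence evaluation at a point is a submersion on the universal moduli space. The Sard–Smale theorem completes the proof. ∎

For regular $H$, let $\mathrm{RFC}(H)$ consist, in each degree, of the formal sums of critical points with only finitely many terms above any action level. The differential counts rigid trajectories with input at $s=+\infty$. Lemma 3 confines the trajectories with given input and bounded energy to a compact subset of $X\times\mathbb R$. Thus $\partial$ is defined and $\partial^2=0$.

**Proposition 5.** *For fixed $J$ and $\tau$, the complexes of all regular $H$ are chain homotopy equivalent.*

*Proof.* Use slow homotopies with generic $h_s$. Since $h_s$ depends on $s$, a cokernel element of the universal problem vanishes near an end, and hence everywhere. This gives transversality.

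By Lemma 3 and Gromov–Floer compactness, each input has only finitely many outputs above any action level. By Lemma 3(a), the action increases by at most a uniform constant. So the continuation maps extend to the completed complexes.

The usual deformation of a glued pair of homotopies to the constant homotopy consists of slow homotopies. It therefore defines the required chain homotopies in the same way. ∎

We define $\mathrm{RFH}(\Sigma_\tau)$ to be the common homology. The estimates do not use nondegeneracy. With cascades as in [CF], Proposition 5 therefore also applies to the Morse–Bott functional of [AK17]. For their $J$, our group is their group.

## 3. The complex is a telescope

For $k\in\mathbb Z$ let $H_k=(k+\frac12)\mu+G_k$. Here $G_k(t,x)$ is small, generic and supported in a fixed compact set. Let $C_k$ be the Hamiltonian Floer complex of $(H_k,J)$, normed by $|x|=e^{\text{action}(x)}$. Let $c_k:C_k\to C_{k+1}$ be the continuation map. Put
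$$\widehat C=\{(x_k)_{k\in\mathbb Z}:x_k\in C_k,\ |x_k|e^{\tau k}\to0\text{ as }|k|\to\infty\}.$$

**Proposition 6.** *There is a regular $H$ for which $\mathrm{RFC}(H)$ is the cone of a map*
$$D:\widehat C\to\widehat C,\qquad(Dx)_{k+1}=x_{k+1}-\tilde c_kx_k,$$
*where each $\tilde c_k$ is chain homotopic to $c_k$.*

*Proof.* Choose $\rho$ as in (1) with $\rho=k+\frac12$ on $[k+\frac13,k+\frac23]$. Choose $b:\mathbb R\to\mathbb R$ with $b(\eta+1)=b(\eta)-\tau$, whose only critical points are nondegenerate maxima at $p_k=k+\frac25$ and nondegenerate minima at $q_k=k+\frac35$.

Since the $G_k$ are small, there is a small function $G(t,x,\eta)$ with
$$G=G_k\ \text{ on }[p_k,q_k],\qquad|\partial_\eta G|\le b'/2\ \text{ on }[q_k,p_{k+1}].$$
Set $\widehat H=\rho\mu+G$ and $H=\widehat H+b$. This is admissible, because $b+\tau\eta$ is periodic. Since $\mu\ge0$,
$$\partial_\eta H\ge b'/2>0\quad\text{on }(q_k,p_{k+1}).\tag{4}$$
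In particular, $H$ has a gap. On $[p_k,q_k]$ we have $\partial_\eta H=b'$.

The critical points are therefore $(x,p_k)$ and $(x,q_k)$, where $x$ is a capped orbit of $H_k$. They are nondegenerate. Their actions equal $\text{action}(x)+\tau k$ up to a uniformly bounded error. Hence $\mathrm{RFC}(H)=\widehat C\oplus\widehat C$ as a module.

Near $p_k$ and $q_k$ we have $|\eta'|\le\frac32|b'(\eta)|$, so no trajectory crosses these values. This leaves two kinds of trajectory.

*Trajectories with $\eta\in[p_k,q_k]$.* Here (2) decouples into Floer's equation for $H_k$ and $\eta'=-b'(\eta)$. The solutions are regular. The rigid ones give the differentials of the two copies of $C_k$, and the identity map from the $q_k$-copy to the $p_k$-copy.

*Trajectories on which $\eta$ decreases from $p_{k+1}$ to $q_k$.* By (4), the map $\Phi$ is an embedding. The first case in the proof of Lemma 4 therefore gives regularity for generic $G$. The count defines $\tilde c_k$.

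To identify this map, replace the second equation in (2) by
$$\eta'=-b'(\eta)-\lambda\int_0^1\partial_\eta\widehat H\,dt,\qquad\lambda\in[0,1].$$
We still have $\eta'\le-b'/2$, and we remove translations by requiring $\eta(0)=k+1$. By (3), $u$ obeys the maximum principle. Since $\rho'\mu\,\eta'\le0$, the energy of $u$ is at most the difference of the Hamiltonian actions plus $\int_{q_k}^{p_{k+1}}\sup|\partial_\eta G|\,d\eta$. The only possible breaking is along Floer trajectories of $H_k$ or $H_{k+1}$.

For $\lambda>0$ this is the gradient equation for $\widehat H+b/\lambda$ with a rescaled metric on $\mathbb R$, so transversality holds as before. For $\lambda=0$ the function $\eta(s)$ is fixed, and $u$ solves an ordinary continuation equation. The parametrised moduli space thus gives a chain homotopy between $\tilde c_k$ and $c_k$.

With product orientations, these identifications hold up to signs depending only on $k$. We absorb them by changing the signs of the summands. ∎

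## 4. The continuation maps

For closed $X$, lift the map $x(t)\mapsto\varphi_tx(t)$ to a map $g$ of capped loops that fixes the constant capped loop at a minimum of $\mu$. Seidel's theorem ([Se], [MS, §12.5]) says that $g^{-1}$ commutes with continuation maps, and acts on $HF\cong QH$ as multiplication by a unit. This unit is our $r$.

**Proposition 7.** *The module $V=H(C_0)$ is a unital $QH$-module. There are homotopy equivalences $\iota_k:C_k\to C_0$ such that:*

*(a) the maps $\iota_k$, their inverses and the homotopies are bounded uniformly in $k$;*

*(b) $\iota_{k+1}c_k=r\,\iota_k$ on homology.*

*If $J$ is constant or $X$ is weak⁺, then $C_0$ is homotopy equivalent to $CM\otimes\Lambda$ for a finite Morse complex $CM$, and $V\cong QH$ as a module.*

*Proof for closed $X$.* The map $g^{-k}$ identifies $C_k$ with the complex of
$$\big(\tfrac12\mu+G_k\circ\varphi_{kt},\ \varphi_{kt}^*J_t\big).$$
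It preserves the action, because $\min\mu=0$. Let $\iota_k$ be its composite with continuation to $C_0$. The Hamiltonians in this last step are uniformly $C^0$-close, which gives (a). Seidel's theorem gives (b). The final assertion is the PSS isomorphism. ∎

*Proof for $X=E$.* We proceed in five steps.

**Step 1: operations.** For $a\notin\mathbb Z$, let $C(a)$ be the Floer complex of a small, generic, compactly supported perturbation of $a\mu$. Write $HF(a)$ for its homology. Its orbits are close to constant loops in the zero section. We declare these orbits, with their small cappings, to be an orthonormal $\Lambda$-basis. This changes the norm on $C_k=C(k+\frac12)$ by a uniformly bounded factor.

By Sard's theorem there is a $t_0$ such that the constant loop $J_{t_0}$ is good. Write $C'(a)$ and $HF'(a)$ for the groups defined with $J_{t_0}$. Choose $\vartheta:\mathbb R\times S^1\to S^1$ equal to $t$ for large $|s|$, equal to $t_0$ on a disc, and with no other critical value.

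Puncture the cylinder inside this disc and use $J_\vartheta$. As Hamiltonian term take a small perturbation of $\mu\otimes\gamma$, where $\gamma$ is a one-form with $d\gamma\le0$. The maximum principle holds as in (3). Only the structures $J_t$ occur, so bubbling is excluded as in §2.3. We obtain products
$$C(a)\otimes C'(a')\to C(a''),\qquad a''\ge a+a'.$$
By the usual gluing arguments they are associative on homology and commute with continuation.

**Step 2: reduction.** Choose all perturbations so small, depending on the values of $a$ involved, that a curve contributing $T^A$ has energy at most $\Omega(A)+\frac12$. Since $\Omega(A)\in\mathbb Z$, it follows that $\Omega(A)\ge0$. So all operations have norm at most one.

Their *reductions* are obtained by keeping only the terms with $\Omega(A)=0$. These count curves of energy less than one, for which no sphere can bubble off. The reduced theory is therefore defined for arbitrary families of almost complex structures as in §2.1, and is independent of them.

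Call a chain map a *strict equivalence* if it, a homotopy inverse and the homotopies all have norm at most one. Strict equivalences are closed under composition, since the norms are non-archimedean.

A map of norm at most one whose reduction is a quasi-isomorphism is a strict equivalence. Indeed, its reduced cone is an acyclic complex of free $R$-modules, bounded or periodic. It therefore has a contraction respecting the periodicity. Lift this contraction to a map $h$ of norm at most one. Then $dh+hd=1-N$, where $|N|<1$ and $N$ commutes with $d$. So $h(1-N)^{-1}$ contracts the cone.

**Step 3: standard identifications.** If $a\le a'$ lie in the same component of $\mathbb R\setminus\mathbb Z$, then continuation $C(a)\to C(a')$ is a strict equivalence. To see this, subdivide $[a,a']$ into short steps. The second case of the proof of Lemma 1 applies on $[a,a']$, with $f=0$ and a smaller $\ell$. The proof of Lemma 3 then gives continuation maps and homotopies in both directions. Their action shifts tend to zero with the step size and the perturbations, so they have norm at most one. We use these equivalences without further mention.

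For small $\varepsilon>0$ there are PSS maps
$$\Psi^+:CM\otimes\Lambda\to C'(\varepsilon),\qquad\Psi^-:C'(-\varepsilon)\to CM_c\otimes\Lambda,$$
where the Morse complexes $CM$ and $CM_c$ compute $H^*(E)$ and $H_c^*(E)$. Both maps use forms with $d\gamma\leq0$. We use the following standard properties ([PSS], [MS, Ch. 12], and [R13, R14] for convex manifolds).

- $\Psi^+$ takes the quantum product and unit to the Floer product and unit.
- Continuation $HF'(-\varepsilon)\to HF'(\varepsilon)$ is the composite of $\Psi^-$, the natural map $H_c^*\to H^*$, and $\Psi^+$. One sees this by letting the Hamiltonian vanish on a long neck.
- In the absence of sphere bubbles, and so in the reduced theory, $\Psi^\pm$ are quasi-isomorphisms. They identify the product $HF'(\varepsilon)\otimes HF'(-2\varepsilon)\to HF'(-\varepsilon)$ with the cup product $H^*\otimes H_c^*\to H_c^*$.

By Step 2, $\Psi^\pm$ are strict equivalences. Thus $HF'(\varepsilon)\cong QH$, and every $HF(a)$ is a unital $QH$-module.

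This also proves the final assertion of the proposition for constant $J$. If $E$ is weak⁺, generic families with at most three parameters contain no spheres of negative Chern number. Continuation from $J$ to $J_{t_0}$ is then an equivalence compatible with the module structures [Se].

**Step 4: the Thom class.** Let $\theta\in C'(-2\varepsilon)$ be a cycle of norm at most one that corresponds to the Thom class in $H_c^2(E)$. Define
$$\Theta:C(k+\varepsilon)\to C(k-\varepsilon),\qquad x\mapsto x\cdot\theta .$$
We claim that $\Theta$ is a strict equivalence for every $k$.

Substitute $u\mapsto\varphi_{-k(\vartheta-t_0)}u$ in the equation defining the product. This replaces $\gamma$ by $\gamma-k\,d\vartheta$, and pulls back the almost complex structures and the perturbation. It changes neither $\wp u$ nor the data at the extra puncture.

Hence it identifies the reduction of $\Theta$ with the reduction of the same map for $k=0$, defined with other auxiliary data. By Steps 2 and 3, this is the Thom isomorphism $H^*(E)\to H_c^{*+2}(E)$. The claim follows from Step 2.

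We thus have strict equivalences $\Theta:C_k\to C_{k-1}$. Put $\iota_k=\Theta^k$, using homotopy inverses when $k<0$. This gives (a).

**Step 5: the Euler class.** The natural map $H_c^2(E)\to H^2(E)$ sends the Thom class to $r$. By Step 3, the continuation of $\theta$ to $HF'(1-2\varepsilon)\cong QH$ is therefore $r$.

Write $c$ for continuation from $a$ to $a+1$. Since products commute with continuation,
$$c(x\cdot\theta)=c(x)\cdot\theta=x\cdot c(\theta)=rx$$
on homology. So $c\Theta=\Theta c=r$, and
$$\iota_{k+1}c_k=\Theta^{k+1}c=(\Theta c)\Theta^k=r\,\iota_k. \qquad ∎$$

## 5. Proof of Theorems A and B

**Lemma 8.** *Let $R$ be a field. There is a finite decomposition $1=e_\infty+\sum_\sigma e_\sigma$ into orthogonal idempotents of $QH^0$, indexed by the slopes, with the following properties. The element $re_\infty$ is nilpotent. The element $re_\sigma$ is invertible in $QH^{(\sigma)}:=e_\sigma QH$, and*
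$$|r^ke_\sigma|\le Ce^{-\sigma k}\qquad\text{for all }k\in\mathbb Z.\tag{5}$$
*The rank of $QH^{(\sigma)}$ is the number of eigenvalues of valuation $\sigma$, counted with multiplicity.*

*Proof.* If $c_1$ vanishes on $\pi_2$ and $\deg r\ne0$, then $r$ is nilpotent and we take $e_\infty=1$. Otherwise some element $P=T^{-A}r^N$ with $N\ge1$ has degree zero. It generates a finite-dimensional algebra over the complete valued field $\Lambda^0$, whose valuation may be trivial.

Split this algebra according to the irreducible factors of the minimal polynomial of $P$. By completeness, all roots of one factor have the same absolute value $a$. If $a=0$, then $P$ is nilpotent on that summand. If $a>0$, the Jordan form gives $|P^k|\le Ca^k$ there for all $k\in\mathbb Z$, because binomial coefficients have norm at most one.

Grouping the factors by $a$ gives (5). After specialisation, (5) for both signs of $k$ forces every eigenvalue on $QH^{(\sigma)}$ to have valuation $\sigma$. ∎

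By Proposition 7(a), $\widehat C$ is homotopy equivalent to $C_0\langle z^{\pm1}\rangle_\tau$. The homology of this complex is $V\langle z^{\pm1}\rangle_\tau$. Over a field, this holds because $C_0$ has finite rank and splits as $V$ plus a contractible complex. Over ℤ, it holds because $C_0\simeq CM\otimes\Lambda$ and $\Lambda\langle z^{\pm1}\rangle_\tau$ is torsion free.

Propositions 6 and 7(b) now give a long exact sequence
$$\cdots\to V\langle z^{\pm1}\rangle_\tau\xrightarrow{\,1-zr\,}V\langle z^{\pm1}\rangle_\tau\to\mathrm{RFH}(\Sigma_\tau)\to\cdots.\tag{6}$$

**Field coefficients.** Split $V$ by the idempotents of Lemma 8. Multiplication by $z$ scales the norm by $e^\tau$. On $e_\sigma V$ there are three cases.

- If $\tau<\sigma\le\infty$, the series $\sum_{k\ge0}(zr)^k$ converges and inverts $1-zr$.
- If $\sigma<\tau$, the series $-\sum_{k\ge1}(zr)^{-k}$ converges and inverts $1-zr$.
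- If $\sigma=\tau$, write $v_k=r^ky_k$. By (5), the convergence condition becomes $y_k\to0$. The operator becomes $(y_k)\mapsto(y_k-y_{k-1})$, which is injective. Null sequences are summable in a non-archimedean norm, so its image is the kernel of the surjection $(y_k)\mapsto\sum y_k$.

Hence $1-zr$ is injective and
$$\mathrm{RFH}(\Sigma_\tau)\cong e_\tau V,$$
where $e_\tau=0$ if $\tau$ is not a slope. This proves the vanishing statement for every good loop $J$. If $J$ is constant or $X$ is weak⁺, then $e_\tau V\cong QH^{(\tau)}$.

**Integer coefficients.** Here $V=QH$, and it remains to show that $1-zr$ is injective. By Cayley–Hamilton, $r$ satisfies a monic homogeneous polynomial $p$ over $\Lambda$. Then $p(z^{-1})$ annihilates the kernel of $1-zr$.

The ring $\Lambda\langle z^{\pm1}\rangle_\tau$ has no zero divisors, whether its coefficients are ℤ or a prime field. This follows by taking leading terms, since $\Gamma\times\mathbb Z$ is torsion free. The element $p(z^{-1})$ is nonzero in each of these rings, because $p$ is monic.

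Filtering $H^*(X;\mathbb Z)$ with quotients ℤ or of prime order shows that $p(z^{-1})$ acts injectively on $QH\langle z^{\pm1}\rangle_\tau$. So (6) identifies RFH with the cokernel of $1-zr$. ∎

## 6. Consequences and examples

### Proof of Corollary C

Suppose that, for some $\kappa>0$, every class $A$ occurring in multiplication by $r$ satisfies $c_1(A)\le\kappa\,\Omega(A)$. Since $H^*(E)$ lies in degrees at most $2m$, each term $aT^A$ of $r^k$ has $c_1(A)\ge k-m$. Hence
$$|r^k|\le e^{-(k-m)/\kappa}.$$
So all slopes are at least $1/\kappa$, and $1-zr$ is invertible whenever $\kappa\tau<1$.

*Part 2.* Let $aT^A$, with $A\ne0$, be a term of $r*b$, where $b\in H^*(E)$. The class $a$ is dual to a compact cycle, so it comes from $H_c^*(E)\cong H^{*-2}(M)$. Thus $\deg a\ge2$. It follows that $c_1(A)\le m\le m\,\Omega(A)$, and we may take $\kappa=m$. For $\mathcal O(-1)\to\mathbb{CP}^m$ the defining relation is $r^{m+1}=\pm Tr$ [R14], so $1/m$ is a slope.

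*Part 3.* Let generic structures $J$ converge to $i\oplus j$. By Gromov compactness and projection to $M$, every class with a nonzero Gromov–Witten invariant is a sum of classes of $j$-spheres. It therefore satisfies $c_1(A)\le(c-1)\Omega(A)$. Choose $\kappa>0$ with $c-1\le\kappa<1/\tau$.

*Part 1.* The slopes are valuations of roots of a polynomial of degree $\dim H^*(M;R)$ over $R((T))$, so they are rational. They are positive by the proof of part 2. By Proposition 7,
$$SH^*(E)=\varinjlim H(C_k)\cong QH[r^{-1}]=\bigoplus_\sigma QH^{(\sigma)}. \qquad ∎$$

### A bundle with two nonvanishing radii

For toric $E$ of Fano type, the quantum relations are Batyrev's relations. This follows from the mirror theorem [Gi, CCIT], because the mirror map is trivial. Indeed, the term of the $I$-function for a class $A\ne0$ is divisible by $r$, so it is $O(\hbar^{-1-c_1(A)})=O(\hbar^{-2})$. The relations hold over ℤ, since the cohomology is torsion free.

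Let $M$ be the blow-up of $\mathbb{CP}^4$ at a point, with hyperplane class $h$ and exceptional class $y$. Take $[\omega]=2h-y$. Then $c_1(TM)-[\omega]=3h-2y$ is ample, so $E$ is of Fano type. It is not monotone. With $x=h-y$ and $r=-2x-y$, the specialised relations are
$$y(x+y)=Tr,\qquad x^4=Tyr.$$
Eliminating $x$ and $y$ gives the characteristic polynomial of $r$:
$$\lambda^3\big(\lambda^5-4T\lambda^4+(6T^2-T)\lambda^3+(38T^2-4T^3)\lambda^2+(T^4+44T^3)\lambda-32T^3\big).$$
Its Newton polygon and Theorem A give all the nonzero groups over a field:

| Characteristic | Values of $\tau$ with $\mathrm{RFH}(\Sigma_\tau,E)\neq0$ |
|---|---|
| $\ne2$ | $1/2$ (rank 2) and $2/3$ (rank 3) |
| $2$ | $1/2$ (rank 2) and $3/2$ (rank 2) |

### Proof of Corollary D

We follow the strategy of Albers and Frauenfelder [AF]. Let $\psi_t$ be generated by a compactly supported Hamiltonian $F(t,x)$ that vanishes for $t$ near $0$ and $1$. The function
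$$H=\eta(\mu-\tau)+F(t,\varphi_{-\eta t}x),\qquad t\in[0,1],$$
is admissible and has the symmetry required in Lemma 2.

The orbits of $H(\cdot,\cdot,\eta)$ are $\varphi_{\eta t}y(t)$, where $y(t)=\psi_t(y(0))$. Since $dF(X_\mu)=-d\mu(X_F)$, along such an orbit we have
$$\int_0^1\partial_\eta H\,dt=\int_0^1\Big(\mu(y)+t\frac d{dt}\mu(y)\Big)dt-\tau=\mu(y(1))-\tau .$$
A critical point therefore gives a point $y(0)\in\Sigma_\tau$ with $\varphi_\eta\psi_1(y(0))=y(0)$.

If there is no such point, then $H$ has no critical points, and it has a gap by Lemma 2. So $H$ is regular and its complex is zero. Proposition 5 gives $\mathrm{RFH}(\Sigma_\tau)=0$. This proves the first assertion.

Now let $E=\mathcal O(-3)\to\mathbb{CP}^3$, and let $L$ be the class of a line. Then $\Omega(L)=3$, $c_1(L)=1$, and over ℤ
$$QH=\Lambda[x]/(x^4+27T^Lx^3),\qquad r=-3x.$$
For $\tau\ge3$, the powers of $z$ in a homogeneous element of $QH\langle z^{\pm1}\rangle_\tau$ are bounded above. Hence the substitution
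$$T^L\mapsto1,\qquad x\mapsto-27,\qquad z\mapsto1/81$$
converges $3$-adically. It defines a unital ring homomorphism to $\mathbb Q_3$ that kills $1-zr$.

By Theorem A, $\mathrm{RFH}(\Sigma_\tau,E;\mathbb Z)\ne0$ for all $\tau\ge3$, in agreement with the integral computation in [AK23]. The critical radius of this bundle is $\tau=3$, so every $\tau>3$ is a counterexample to the conjecture in [V2]. ∎
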